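\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\la}{\lambda}
\newcommand{\lb}{{\bar\lambda}}
\newcommand{\e}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Critical exponents for nonlocal problems with gradient terms]
{Liouville theorems, critical exponents and existence of solutions for
nonlocal problems with gradient terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find all exponents $p,t>1$ for which the Dirichlet problem for
$(-\Delta)^su=u^p+M|\nabla u|^t$ has a positive solution for every $M>0$ and
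every smooth bounded domain of $\R^N$, where $N\ge3$ and $\frac12<s<1$. The
range includes the critical Sobolev exponent, the scale invariant gradient
term and the natural growth $t=2s$. The main tool is a version of the method of
moving spheres which admits gradient terms. It gives a Liouville theorem for
$(-\Delta)^su=f(u,|\nabla u|)$ up to the conformal exponents.
\end{abstract}

\maketitle

\section{Introduction}

Equations in which a nonlocal diffusion competes with a power of the gradient
occur in the control of jump processes and in models of growing interfaces. The
diffusion is usually described by an operator
\[
L_Ku(x)=c_{N,s}\,\mathrm{p.v.}\!\int_{\R^N}\frac{u(x)-u(x+y)}{|y|^{N+2s}}K(y)\,dy ,
\]
where $N\ge2$, $0<s<1$, and $K$ is even and measurable, with
\begin{equation}\label{K}
\Lambda^{-1}\le K\le\Lambda,\qquad \lim_{y\to0}K(y)=1 .
\end{equation}
The choice $K\equiv1$ gives the fractional Laplacian $L=(-\Delta)^s$. Such
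equations have no variational structure. One looks for solutions by degree
theory, and the question becomes one of a priori bounds.

We study positive solutions of
\begin{equation}\label{P}
\begin{cases}
L_Ku=u^p+M|\nabla u|^t+h(x,u,\nabla u)&\text{in }\Om,\\
u=0&\text{in }\R^N\setminus\Om,
\end{cases}
\end{equation}
where $\Om$ is a bounded $C^2$ domain, $s>\frac12$, $p,t>1$ and $M\ge0$. Set
\[
p_S=\frac{N+2s}{N-2s},\qquad t_p=\frac{2sp}{p+2s-1}\in(1,2s).
\]
When $t=t_p$, the terms $Lu$, $u^p$ and $|\nabla u|^t$ scale in the same way.
The perturbation $h$ is locally H\"older continuous and of lower order:
\begin{equation}\label{h}
0\le h(x,z,\xi)\le C(|z|^{p_1}+|\xi|^{t_1}),\qquad 1<p_1<p,\quad 1<t_1<t_p .
\end{equation}

Barrios, Del Pezzo, Garc\'{\i}a-Meli\'an and Quaas \cite{BDGQ} adapted the
scaling method of Gidas and Spruck \cite{GS} to this setting. They found a
positive solution of \eqref{P} when $p<\frac{N}{N-2s}$ and $t<t_p$. Related
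blow-up arguments are given in \cite{CLL,CLWX}. The condition $t<t_p$ makes the
gradient term vanish after rescaling, so that the Liouville theorem for $Lu=u^p$
can be used. This is no longer possible if $t\ge t_p$, because the gradient term
survives, or if $p\ge p_S$, because that theorem is false.

Let us fix the notion of solution. A function is \emph{regular} in an open set
if it belongs there to $C^1\cap C^{2s+\e}_{\rm loc}$ for some $\e>0$. Solutions
are continuous in $\R^N$, integrable against $(1+|y|)^{-N-2s}$ and regular where
the equation is posed, and they satisfy it pointwise.

Our first result settles the existence question for the model equation.

\begin{theorem}\label{th-main}
Let $N\ge3$, $\frac12<s<1$, $p,t>1$, $K\equiv1$ and $h\equiv0$. Problem
\eqref{P} has a positive solution for every $M>0$ and every bounded $C^2$ domain
$\Om$ if and only if
\[
t\le2s\qquad\text{and}\qquad\big(\,p\le p_S\ \text{ or }\ t>t_p\,\big).
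\]
\end{theorem}

Thus an arbitrarily small gradient term makes the critical problem solvable in
every domain. This is a nonvariational counterpart of the theorem of Brezis and
Nirenberg \cite{BN}. For $t=2s$ there is no restriction on $p$. Apart from the
case $p=p_S$, $t<t_p$, existence holds for all the kernels and perturbations
above.

\begin{theorem}\label{th-ex}
Let $N\ge2$, $\frac12<s<1$, $p>1$, $1<t\le2s$, and let $\Om$ be a bounded $C^2$
domain. Assume \eqref{K}, \eqref{h} and one of the following:
\begin{itemize}
\item[(A)] $t>t_p$ and $M>0$;
\item[(B)] $t\le t_p$, $p<p_S$ and $M\ge0$; or $t=t_p$, $p=p_S$ and $M>0$;
\item[(C)] $p=p_S$, $\frac{6s-N}{N+2-2s}<t<t_p$, $M>0$, $K\equiv1$ and $h\equiv0$.
\end{itemize}
Then the set of positive solutions of \eqref{P} is nonempty and bounded in
$L^\infty(\Om)$.
\end{theorem}

The lower bound on $t$ in (C) is automatic if $N\ge4s-1$, in particular if
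$N\ge3$.

The scale invariant case requires a Liouville theorem with a gradient term. We
prove one for general nonlinearities and every order $s$. Throughout the paper,
\[
\al=\frac{2s}{p-1},\qquad\be=\frac{N-2s}2,\qquad t_S=\frac{N+2s}{N+2-2s}.
\]
Then $t_p=\frac{\al+2s}{\al+1}$ and $t_S=\frac{\be+2s}{\be+1}=t_{p_S}$. If
$s>\frac12$, then $t_p$ increases with $p$.

\begin{theorem}\label{th-liou}
Let $N\ge2$, $0<s<1$ and $f:(0,\infty)\times[0,\infty)\to[0,\infty)$. Assume
that $f(z,\xi)$ is Lipschitz in $z$ on compact sets, nondecreasing in $\xi$, and
\begin{equation}\label{F}
f(k^{\be}z,k^{\be+1}\xi)\le k^{\be+2s}f(z,\xi)\qquad\text{for all }k\ge1 .
\end{equation}
Then every positive solution of $(-\Delta)^su=f(u,|\nabla u|)$ in $\R^N$ is
either constant or of the form $c_1(c_2+|x-x_0|^2)^{-\be}$.
\end{theorem}

Neither boundedness nor decay is assumed. The theorem covers sums with positive
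coefficients of terms $u^a|\nabla u|^b$, where $b\ge0$ and
$(N-2s)a+(N+2-2s)b\le N+2s$. In particular $Lu=u^p+M|\nabla u|^{t_p}$ has no
positive entire solution if $s>\frac12$, $M>0$ and $1<p\le p_S$. The bound on
$p$ is optimal (Corollary \ref{cor-sharp}). We also obtain the universal
estimates whose validity for all $p<p_S$ was conjectured in
\cite[Remarks 1(b)]{BDGQ}, now with the gradient exponent $t_p$ allowed
(Theorem \ref{th-univ}).

For $f=f(u)$, Theorem \ref{th-liou} is essentially due to Chen, Li and Zhang
\cite{CLZ}, following \cite{LZhu,LZ,Li}. For the Laplacian, the equation
$-\Delta u=u^p+M|\nabla u|^t$ was studied by Bidaut-V\'eron,
Garc\'{\i}a-Huidobro and V\'eron \cite{BGV}. Its Liouville theorem for $t=t_p$
and $p\le p_S$ is due to Ma, Wu and Zhang \cite{MWZ}; see \cite{LiaZ,Lu,WYZ} for
recent related work. These papers use Bernstein's method or pointwise
differential identities, which do not carry over to $L$. Biswas, Quaas and Topp
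\cite{BQT} obtained nonlocal Liouville theorems for other gradient
nonlinearities by the Ishii--Lions method. We know of no earlier nonlocal result
with a scale invariant gradient term that reaches the Sobolev exponent.

The proof rests on a sign. The Kelvin transform $u_\la$ does not preserve the
modulus of the gradient, but the defect is a multiple of
$u_\la\,\partial_\la u_\la$; see \eqref{id}. If $u_\la-u$ is minimized with
respect to both the point and the radius, this defect is favorable. In case (C)
the rescaled equation does have entire solutions, and we use instead a
quantitative form of the same inequality, applied to $u$ plus a small constant.

Section 2 contains interior estimates and a barrier. Section 3 deals with moving
spheres and proves Theorem \ref{th-liou}. The a priori bounds are obtained in
Section 4, and Theorems \ref{th-main} and \ref{th-ex} are proved in Section 5.

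\section{Interior estimates and a barrier}

In this section $s>\frac12$. We write
\[
H(v;x,r)=\sup_{B_r(x)}|v|+r^{2s}\int_{|y-x|>r}\frac{|v(y)|}{|y-x|^{N+2s}}\,dy .
\]
We use three facts from the linear theory, which only need
$\Lambda^{-1}\le K\le\Lambda$ (see \cite[Sections 2.4 and 3.4]{FR}; tails are
handled by a cutoff). First, for continuous $v$ and $F$ the equation $L_Kv=F$
has the same meaning in the viscosity and distributional senses. Second, if it
holds in $B_1$ and $0<\gamma<2s-1$, then
\begin{equation}\label{reg}
\|v\|_{C^{1,\gamma}(B_{1/2})}\le C(N,s,\Lambda,\gamma)
\big(\|F\|_{L^\infty(B_1)}+H(v;0,1)\big).
\end{equation}
Third, suppose that $F$ is locally H\"older continuous, and that either
$K\equiv1$ or $v$ is globally H\"older or Lipschitz continuous. Then $v$ is
regular and the equation holds pointwise.

We often use that $L_Kv(x)<0$ at a global minimum point of a nonconstant
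function $v$. In particular, nontrivial nonnegative supersolutions are positive.

\begin{lemma}\label{lem-ball}
Let $u\ge0$ in $\R^N$ be positive on $\overline{B_\rho}$ and satisfy
$L_Ku\ge u^p+\tau$ in $B_\rho$, with $\tau\ge0$. Then
$\min_{\overline{B_\rho}}u\le C\rho^{-\al}$ and $\tau\le C\rho^{-\al p}$, where
$C=C(N,s,\Lambda,p)$.
\end{lemma}

\begin{proof}
By scaling we take $\rho=1$. Let $\varphi=(1-|x|^2)_+^3$. The function
$L_K\varphi$ is bounded and Lipschitz, and $L_K\varphi\le-c$ on $\partial B_1$,
uniformly in $K$. Hence $L_K\varphi\le C\varphi$ in $B_1$. The largest multiple
of $\varphi$ lying below $u$ touches it at a point of $B_1$. At that point
$u^p+\tau\le L_Ku\le Cu$.
\end{proof}

The next estimate is a nonlocal analogue of one by Lions \cite{Lio}. Its proof
is by blow-up, as in \cite{CV} for the Laplacian, and ends with a Liouville
property of the kind studied in \cite{BQT}. It is essential that the constant
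does not depend on $M$.

\begin{lemma}\label{lem-grad}
Let $t>1$, $M\ge0$, and let $v$ solve $L_Kv=M|\nabla v|^t+g$ in $B_r(x)$. Then
\[
r|\nabla v(x)|+r^{2s}M|\nabla v(x)|^t\le C(N,s,\Lambda,t)
\Big(H(v;x,r)+r^{2s}\sup_{B_r(x)}|g|\Big).
\]
\end{lemma}

\begin{proof}
After changing $K$ and $M$ we may assume $x=0$, $r=1$, and that the bracket
equals $1$. By \eqref{reg} it suffices to bound
\[
S=\max_{|x|\le3/4}\,(\tfrac34-|x|)^{2s}M|\nabla v(x)|^t .
\]
Suppose that $S_j\to\infty$ along a sequence of such equations, the maximum
being attained at $x_j$. Put
\[
r_j=\tfrac12(\tfrac34-|x_j|),\qquad G_j=|\nabla v_j(x_j)|,\qquad
\ell_j=(M_jG_j^{t-1})^{-\frac1{2s-1}},
\]
and $\rho_j=\min\{r_j,\ell_j\}$, $R_j=r_j/\rho_j\ge1$. Then
$\e_j:=\rho_j^{2s-1}G_j^{-1}r_j^{-2s}\le4^s/S_j\to0$. The functions
\[
z_j(y)=\frac{v_j(x_j+\rho_jy)-v_j(x_j)}{\rho_jG_j}
\]
satisfy $z_j(0)=0$ and $|\nabla z_j(0)|=1$. With $K_j$ the rescaled kernels, we
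have in $B_{R_j}$
\[
|\nabla z_j|\le4,\qquad |z_j|\le2\e_jR_j^{2s},\qquad
\big|L_{K_j}z_j-(\rho_j/\ell_j)^{2s-1}|\nabla z_j|^t\big|\le\e_j .
\]
Moreover $\int_{|y|>R_j}|z_j||y|^{-N-2s}dy\le C\e_j$. Since $2s>1$, \eqref{reg}
gives local $C^{1,\gamma}$ bounds.

If $R_j$ were bounded along a subsequence, then $z_j\to0$ in $C^1(B_{1/2})$,
which is absurd. Hence $R_j\to\infty$ and $\rho_j=\ell_j$. Along a subsequence
$K_j\to K_\infty$ weakly-$*$ and $z_j\to z$ in $C^1_{\rm loc}$. The limit is a
nonconstant Lipschitz solution of $L_{K_\infty}z=|\nabla z|^t$ in $\R^N$.

Choose $e\in\R^N$ such that $q=z(\cdot+e)-z$ has supremum $A>0$. Replacing $z$
by a limit of translates $z(\cdot+y_j)-z(y_j)$, we may assume $q(0)=A$. Then
$\nabla z(e)=\nabla z(0)$, so $L_{K_\infty}q(0)=0$ and $q\equiv A$. It follows
that $\int_{B_R}|\nabla z|\ge cR^N$ for large $R$. On the other hand, testing
the equation with a cutoff at scale $R$ gives
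$\int_{B_R}|\nabla z|^t\le CR^{N+1-2s}$. These two bounds contradict H\"older's
inequality.
\end{proof}

Fix $d\in C^2(\overline\Om)$ with $0<d\le\dist(\cdot,\partial\Om)$ in $\Om$ and
equality near $\partial\Om$, and extend it by zero. The exterior ball condition
gives
\begin{equation}\label{ext}
\int_{\R^N\setminus\Om}|x-y|^{-N-2s}\,dy\ge c\,d(x)^{-2s},\qquad x\in\Om .
\end{equation}
Powers of $d$ are used as barriers in \cite[Lemma 4]{BDGQ}. To reach $t=2s$ we
need a constant that does not degenerate for small exponents.

\begin{lemma}\label{lem-bar}
There are $c_0,\sigma_0>0$ such that $L_Kd^\sigma\ge c_0d^{\sigma-2s}$ in $\Om$
for all $\sigma\in(0,\sigma_0]$.
\end{lemma}

\begin{proof}
In $B_{d(x)/2}(x)$ we have $|D^2d^\sigma|\le C\sigma d(x)^{\sigma-2}$. By
concavity, $d(y)^\sigma-d(x)^\sigma\le C\sigma d(x)^{\sigma-1}|y-x|$ for all
$y$. Since $2s>1$, the points of $\Om$ contribute at least
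$-C\sigma d(x)^{\sigma-2s}$ to $L_Kd^\sigma(x)$. By \eqref{ext}, the remaining
points contribute at least $c\,d(x)^{\sigma-2s}$.
\end{proof}

As in \cite{BDGQ}, for $0<\sigma<s$ let $E_\sigma$ be the Banach space of
functions $u\in C^1(\Om)$, extended by zero, such that
\[
\|u\|_\sigma=\sup_\Om\big(d^{-\sigma}|u|+d^{1-\sigma}|\nabla u|\big)<\infty .
\]
Its elements are H\"older continuous in $\R^N$. Note that
\begin{equation}\label{tail}
|u|\le d^\sigma\ \text{ in }\R^N\quad\Longrightarrow\quad
H(u;x,d(x)/2)\le Cd(x)^\sigma .
\end{equation}

\begin{lemma}\label{lem-lin}
Assume \eqref{K}. If $0<\sigma<s$, $F\in C(\Om)$ and $|F|\le d^{\sigma-2s}$,
there is a unique $u\in C(\R^N)$ with $L_Ku=F$ in $\Om$, in the sense of
distributions, and $u=0$ outside $\Om$. It satisfies $\|u\|_\sigma\le C$, and
$u\ge0$ if $F\ge0$.
\end{lemma}

\begin{proof}
Everything except the gradient bound is \cite[Lemma 3]{BDGQ}. That bound follows
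from \eqref{reg}, rescaled to $B_{d(x)/2}(x)$, and \eqref{tail}.
\end{proof}

\section{Moving spheres and Liouville theorems}

In this section $K\equiv1$ and $0<s<1$. We follow the scheme of
\cite{LZhu,LZ,CLZ}; the new point is Lemma \ref{lem-contact}.

Let $u\ge0$ be continuous and integrable against $(1+|y|)^{-N-2s}$. Fix a center
$a$, which we take as the origin. For $\la>0$ and $x\ne0$ put
\[
k=\frac{\la^2}{|x|^2},\qquad x^\la=kx,\qquad u_\la(x)=k^\be u(x^\la),\qquad
w_\la=u_\la-u .
\]
If $u$ is regular near $x^\la$, the conformal covariance of $L$ reads
\begin{equation}\label{kel}
Lu_\la(x)=k^{\be+2s}(Lu)(x^\la).
\end{equation}
Write $B_\la^*=B_\la\setminus\{0\}$. Let $\lb=\lb(a)$ be the supremum of those
$\la$ such that $w_{\la'}\ge0$ in $B^*_{\la'}$ for all $\la'\le\la$. The
inequality $w_\la(x)\ge0$ means $|x^\la|^\be u(x^\la)\ge|x|^\be u(x)$. Hence
\begin{equation}\label{mono}
|x-a|^\be u(x)\ \text{ is nondecreasing along the radii of }B_{\lb}(a).
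\end{equation}

We have $\lb>0$ if $u$ is $C^1$ near $0$ and $u\ge c(1+|y|)^{-2\be}$ in $\R^N$.
Indeed, $|x|^\be u$ then increases along the radii of some ball $B_{r_0}$, while
$u_\la(x)\ge c'\la^{-2\be}$ when $|x^\la|\ge r_0$.

We call $(x,\la)$ a \emph{contact pair} if $x\in B_\la^*$,
\[
w_\la(x)=\min_{B_\la^*}w_\la\le0,
\]
and $w_{\la'}(x)\ge w_\la(x)$ for all $\la'<\la$ close to $\la$.

\begin{lemma}\label{lem-contact}
Let $(x,\la)$ be a contact pair, with $u$ positive and regular near $x$ and
$x^\la$. Then
\begin{equation}\label{sign}
k^{\be+1}|\nabla u(x^\la)|\ge|\nabla u(x)|,\qquad
|x^\la|\,|\nabla u(x^\la)|\ge\be u(x^\la).
\end{equation}
If moreover $Lu=f(u,|\nabla u|)$ at both points, with $f$ as in Theorem
\ref{th-liou}, then
\begin{equation}\label{ineq}
Lw_\la(x)\ge f(u_\la(x),|\nabla u(x)|)-f(u(x),|\nabla u(x)|).
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathcal R$ be the reflection in $x^\perp$. Differentiation gives
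\begin{equation}\label{der}
\nabla u_\la(x)+2\be u_\la(x)\frac{x}{|x|^2}=k^{\be+1}\mathcal R\nabla u(x^\la)
\end{equation}
and
\[
\tfrac\la2\,\partial_\la u_\la(x)=k^\be\big(\be u(x^\la)+x^\la\cdot\nabla u(x^\la)\big)
=-\big(\be u_\la(x)+x\cdot\nabla u_\la(x)\big).
\]
Squaring \eqref{der} we obtain
\begin{equation}\label{id}
k^{2\be+2}|\nabla u(x^\la)|^2=|\nabla u_\la(x)|^2
-\frac{2\be\la}{|x|^2}\,u_\la(x)\,\partial_\la u_\la(x).
\end{equation}
At a contact pair $\nabla u_\la(x)=\nabla u(x)$ and $\partial_\la u_\la(x)\le0$.
Both inequalities in \eqref{sign} follow. Since $k>1$, \eqref{kel} and \eqref{F}
give
\begin{equation}\label{super}
Lu_\la(x)\ge f\big(u_\la(x),k^{\be+1}|\nabla u(x^\la)|\big).
\end{equation}
Now \eqref{ineq} follows from the monotonicity of $f$ in $\xi$.
\end{proof}

The opposite inequality is the usual one (cf.\ \cite{CLZ}). For
$x,y\in B_\la^*$ let
\[
J(x,y)=c_{N,s}|x-y|^{-N-2s},\qquad
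J^*(x,y)=c_{N,s}\big(\tfrac{|y|}{\la}|x-y^\la|\big)^{-N-2s}.
\]
Then $J^*<J$, because
$|y|^2|x-y^\la|^2-\la^2|x-y|^2=(\la^2-|x|^2)(\la^2-|y|^2)$. Suppose that the
Kelvin transform of a function $W$ is $-W$, as happens for $w_\la$. Changing
variables in the integral over $\R^N\setminus B_\la$, we find
\begin{align*}
LW(x)={}&\mathrm{p.v.}\!\int_{B_\la}(W(x)-W(y))(J-J^*)\,dy\\
&+W(x)\Big(\int_{B_\la}J^*dy+\int_{\R^N\setminus B_\la}J\,dy\Big).
\end{align*}
Therefore, if $W$ is regular near $x$ and $W(x)=\min_{B_\la^*}W\le0$, then
\begin{equation}\label{min}
LW(x)\le\frac{c\,W(x)}{(\la-|x|)^{2s}}-\int_{B_\la}(W(y)-W(x))(J-J^*)\,dy .
\end{equation}

\begin{lemma}\label{lem-cont}
Let $0<\lb<\la_1<\infty$. Suppose that there are a compact set $\Sigma\not\ni0$
and a constant $C$ such that, for every $\la\in[\lb,\la_1]$:
\begin{itemize}
\item[(i)] $w_\la\ge0$ in $B_\la^*\setminus\Sigma$;
\item[(ii)] at each contact pair $(x,\la)$ with $x\in\Sigma$, $w_\la$ is regular
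near $x$ and $Lw_\la(x)\ge Cw_\la(x)$.
\end{itemize}
Then $w_\lb\equiv0$.
\end{lemma}

\begin{proof}
Suppose not. A zero of $w_\lb$ in $\Sigma\cap B_\lb$ would give a contact pair
at which (ii) contradicts \eqref{min}. So $w_\lb>0$ in $\Sigma\cap B_\lb$.

By the definition of $\lb$ and (i), for large $j$ the minimum of $w_\la(x)$ over
\[
\{(x,\la):\ x\in\Sigma,\ |x|\le\la,\ \lb\le\la\le\lb+1/j\}
\]
is negative. It is attained at some $(x_j,\la_j)$ with $\la_j>\lb$ and
$|x_j|<\la_j$, which is a contact pair. The positivity of $w_\lb$ forces
$\la_j-|x_j|\to0$. But (ii) and \eqref{min} give $c(\la_j-|x_j|)^{-2s}\le C$, a
contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-liou}]
Since $Lu\ge0$, comparison with a small multiple of $|\cdot|^{-2\be}*\zeta$,
where $0\le\zeta\in C_c^\infty(B_1)$, gives $u\ge c(1+|y|)^{-2\be}$. Hence
$\lb>0$ for every center. We claim that $w_\lb\equiv0$ whenever $\lb<\infty$.

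Suppose instead that $w:=w_\lb\not\equiv0$. By \eqref{ineq} and \eqref{min},
$w>0$ in $B_\lb^*$. We show next that
\begin{equation}\label{origin}
\liminf_{x\to0}w(x)>0 .
\end{equation}
Take $\zeta\in C_c^\infty(B_{\lb/2})$ with $0\le\zeta\le1$ and $\zeta=1$ near
$0$. Let $\psi=(\lb/|x|)^{2\be}-1$, so that $L\psi=0$ away from the origin. The
Kelvin transform of
\[
W=w+\e\psi-\eta(\zeta-\zeta_\lb)
\]
is $-W$. If \eqref{origin} fails, then for each $\eta>0$ we can choose $\e>0$ so
that $W$ has a negative minimum over $B_\lb^*$, at a point
$x=x_\eta\in B^*_{\lb/2}$. There $0<w(x)<\eta$, so $x_\eta\to0$ as $\eta\to0$.
For small $\eta$, the equality $\nabla W(x)=0$ and \eqref{der} give
\[
k^{\be+1}|\nabla u(x^\lb)|
=\Big|\nabla u(x)+2\be\big(u_\lb(x)+\e k^\be\big)\frac x{|x|^2}\Big|
\ge|\nabla u(x)| ,
\]
because the second vector has length at least $2\be u(x)/|x|$. By \eqref{super}
we get $Lw(x)\ge-C\eta$, and so $LW(x)\ge-C\eta$. However, by \eqref{min},
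\[
\limsup_{\eta\to0}LW(x_\eta)\le-c_{N,s}\int_{B_\lb\setminus B_{\lb/2}}
w(y)\big(|y|^{-N-2s}-\lb^{-N-2s}\big)dy<0 .
\]
This proves \eqref{origin}.

Since $u_\la(x)=(\lb/\la)^{2\be}u_\lb(\lb^2x/\la^2)$, \eqref{origin} provides
$r>0$ and $\la_1>\lb$ such that $w_\la>0$ in $B_r^*$ for $\lb\le\la\le\la_1$. By
\eqref{ineq}, Lemma \ref{lem-cont} applies with $\Sigma=\{r\le|x|\le\la_1\}$. It
gives $w\equiv0$, a contradiction. The claim follows.

If $\lb(a)<\infty$, the claim shows that $|y|^{2\be}u(y)$ has a finite limit at
infinity. If $\lb(a)=\infty$, its lower limit is at least $\la^{2\be}u(a)$ for
every $\la$. Hence the same alternative holds for all centers.

If $\lb\equiv\infty$, apply \eqref{mono} to two points $x,y$ with $a=x-n(y-x)$
and let $n\to\infty$. We get $u(y)\ge u(x)$, so $u$ is constant. Otherwise, for
each center $u$ coincides with one of its Kelvin transforms. Positive $C^1$
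functions with this property have the form $c_1(c_2+|x-x_0|^2)^{-\be}$; see
\cite[Lemma 11.1]{LZ}.
\end{proof}

We return to $s>\frac12$ and to the equation
\begin{equation}\label{model}
Lu=u^p+M|\nabla u|^t+\tau,\qquad M,\tau\ge0 .
\end{equation}
Its right-hand side satisfies \eqref{F} when $p\le p_S$ and $t\le t_S$. The use
of inversions with exterior centers to control solutions near the boundary goes
back to \cite{FLN}.

\begin{lemma}\label{lem-exterior}
Let $1<p\le p_S$ and $1<t\le t_S$. Let $u$ be a positive solution of
\eqref{model} in a nonempty open set $D$, vanishing outside $D$. Let
$a\notin\overline D$, and assume that $x^\la\in D$ whenever
$x\in\overline D\cap B_\la(a)$ and $\la<R$. Then $\lb(a)\ge R$.
\end{lemma}

\begin{proof}
Since $w_\la\ge0$ outside $D$, we have $\lb>0$. Suppose $\lb<\la_1<R$ and let
$\Sigma=\overline D\cap\overline{B_{\la_1}(a)}$. At a contact pair with
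$x\in\Sigma$ we have $x^\la\in D$. Thus $u(x)\ge u_\la(x)>0$ and $x\in D$. By
\eqref{ineq}, $Lw_\la\ge u_\la^p-u^p\ge Cw_\la$ at $x$. Lemma \ref{lem-cont}
gives $w_\lb\equiv0$.

Then $D$ is invariant under the inversion, so it meets $B_\lb(a)$. Hence
$\partial D$ meets $B_\lb(a)$ as well. At such a point $w_\lb=u_\lb>0$, a
contradiction.
\end{proof}

\begin{remark}\label{rem-planes}
The proofs of Lemmas \ref{lem-cont} and \ref{lem-exterior} apply also to
reflections in parallel hyperplanes, with $k=1$ and $J^*(x,y)=J(x,y^\la)$. No
condition on $p,t>1$ is needed then, since $|\nabla u(x^\la)|=|\nabla u(x)|$ at
a minimum point of $w_\la$. Hence positive solutions of \eqref{model} in $B_1$
which vanish outside $B_1$ are radial and nonincreasing.
\end{remark}

\begin{corollary}\label{cor-liou}
Let $1<p\le p_S$, $1<t\le t_S$ and $M\ge0$, with $M>0$ if $p=p_S$. Then
$Lu=u^p+M|\nabla u|^t$ has no positive solution in $\R^N$, and none in a
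half-space with zero exterior values.
\end{corollary}

\begin{proof}
Positive constants are not solutions. The other functions in Theorem
\ref{th-liou} satisfy $Lu=cu^{p_S}$, so we would have
$cu^{p_S}=u^p+M|\nabla u|^t$. Letting $|x|\to\infty$ gives $p=p_S$. Evaluating
at $x_0$ gives $c=1$, and hence $M=0$, which is excluded.

If $D=\{x_N>0\}$, Lemma \ref{lem-exterior} applies with $R=\infty$ whenever
$a_N<0$. Taking $a=x-n(y-x)$ in \eqref{mono} and letting $n\to\infty$, we get
$u(y)\ge u(x)$ for $y_N>x_N>0$. This contradicts Lemma \ref{lem-ball} on large
balls.
\end{proof}

\section{A priori bounds}

From now on $s>\frac12$, and \eqref{K} and \eqref{h} hold. For the degree
argument we need to bound the positive solutions of
\begin{equation}\label{Pt}
\begin{cases}
L_Ku=u^p+M|\nabla u|^t+h(x,u,\nabla u)+\tau&\text{in }\Om,\\
u=0&\text{in }\R^N\setminus\Om,
\end{cases}
\end{equation}
for all $\tau\ge0$. By Lemma \ref{lem-ball}, they exist only for $\tau$ in a
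bounded interval.

Suppose that $u\le m$, with $m\ge1$. Put $\mu=m^{-1/\al}$, $v(y)=u(\mu y)/m$ and
$d_\mu(y)=d(\mu y)/\mu$. Then $0\le v\le1$, and in $\Om/\mu$
\begin{equation}\label{scaled}
L_{K(\mu\cdot)}v=M_\mu|\nabla v|^t+g,\qquad M_\mu=M\mu^{(\al+1)(t_p-t)},
\end{equation}
where
\begin{equation}\label{g}
0\le g-v^p\le C\mu^{\kappa}(1+|\nabla v|^{t_1})\qquad\text{for some }\kappa>0 .
\end{equation}

\begin{lemma}\label{lem-scaled}
Let $p>1$ and $1<t\le2s$.
\begin{itemize}
\item[(a)] With $\varrho=\min\{d_\mu,1\}$ we have
$\varrho|\nabla v|+\varrho^{2s}M_\mu|\nabla v|^t\le C$, where $C$ does not
depend on $m$.
\item[(b)] We have $v\le Ad_\mu^\sigma$, where $A,\sigma>0$ depend on $m$ only
through an upper bound for $M_\mu$.
\item[(c)] For every $\sigma\in(0,s)$ we have $\|u\|_\sigma\le C(m,\sigma)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $\overline{B_r(y)}\subset\Om/\mu$ with $r\le1$. Let $S$ be the maximum
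of $(r-|x-y|)|\nabla v(x)|$ on this ball, attained at $x$, and put
$G=|\nabla v(x)|\ge S$. If $S\ge2R$, then $|\nabla v|\le2G$ in $B_{R/G}(x)$, and
Lemma \ref{lem-grad} gives
\[
R\le C_1+C_1(R/G)^{2s}(1+G^{t_1}).
\]
Take $R=2C_1$. Since $t_1<2s$, this bounds $G$. In either case $S\le C$. Thus
$|\nabla v|\le C/\varrho$ and $g\le C\varrho^{-t_1}$. A second use of Lemma
\ref{lem-grad} gives (a).

(b) Let $A\ge1$, $\sigma\le\sigma_0$ and $\Psi=Ad_\mu^\sigma$. At a positive
maximum of $v-\Psi$ we would have $\Psi<1$, $d_\mu<1$ and
$|\nabla v|\le C\sigma\Psi/d_\mu$. Since $1<t,t_1\le2s$, Lemma \ref{lem-bar}
would give at that point
\[
c_0\Psi d_\mu^{-2s}\le L_{K(\mu\cdot)}v\le
C+C(M_\mu\sigma^t+\sigma^{t_1})\Psi d_\mu^{-2s}.
\]
As $\Psi d_\mu^{-2s}\ge A$, this is impossible if $\sigma$ is small and $A$ is
large.

(c) By (b), $u\le Cd^\sigma$ for some $\sigma<\min\{s,2s-t_1\}$. By (a),
$u^p+h+\tau\le Cd^{-t_1}$. Lemma \ref{lem-grad} and \eqref{tail} give
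$\|u\|_\sigma\le C$. The right-hand side of \eqref{Pt} is then at most
$Cd^{2s\sigma-2s}$. Lemma \ref{lem-lin} bounds $\|u\|_{\sigma'}$ for all
$\sigma'\le2s\sigma$ with $\sigma'<s$. Since $2s>1$, finitely many such steps
reach any exponent below $s$.
\end{proof}

\begin{theorem}\label{th-bounds}
Under the hypotheses of Theorem \ref{th-ex}, for each $\sigma\in(0,s)$ there is
$C$ such that $\|u\|_\sigma\le C$ for all positive solutions of \eqref{Pt} and
all $\tau\ge0$.
\end{theorem}

By Lemma \ref{lem-scaled}(c), it is enough to bound $m=\max u$.

\begin{proof}[Proof in cases {\rm(A)} and {\rm(B)}]
Suppose $m_j=u_j(x_j)=\max u_j\to\infty$. Rescale as above, placing the origin
at $x_j$. Then $v_j(0)=1$ and $\nabla v_j(0)=0$. Evaluating \eqref{scaled} at
the origin and using \eqref{ext}, we find $d_{\mu_j}(0)\ge c>0$. Along a
subsequence, the rescaled domains converge to a set $D\ni0$, which is $\R^N$ or
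an open half-space. By Lemma \ref{lem-scaled}(a) and \eqref{reg}, we may assume
$v_j\to v$ in $C^1_{\rm loc}(D)$, with $v(0)=1$.

In case (A) we have $M_{\mu_j}\to\infty$. Lemma \ref{lem-scaled}(a) gives
$\nabla v=0$, so $v_j\to1$ uniformly on arbitrarily large balls. This
contradicts Lemma \ref{lem-ball}.

In case (B), $M_{\mu_j}$ converges to $M_\infty=M$ if $t=t_p$, and to
$M_\infty=0$ if $t<t_p$. By Lemma \ref{lem-scaled}(b), the extension of $v$ by
zero is continuous. By \eqref{K} and \eqref{g} we can pass to the limit in the
sense of distributions. Thus $v$ is a positive solution of
$Lv=v^p+M_\infty|\nabla v|^t$ in $D$. Since $t\le t_p\le t_S$, this contradicts
Corollary \ref{cor-liou}.
\end{proof}

In case (C) the limit equation has solutions, so we work with $u$ itself. The
idea of correcting the reflected function by a small auxiliary term comes from
the scalar curvature equation; see \cite{CL}. Here a constant is enough.

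\begin{proof}[Proof in case {\rm(C)}]
We have $\al=\be$, $\be p=\be+2s$ and $t<t_S<p$. The hypothesis on $t$ says that
\begin{equation}\label{b}
b:=\be+2s-t(\be+1)\in(0,2\be).
\end{equation}
Let $m=u(x_0)=\max u$ be large.

\smallskip
\emph{Step 1: $x_0$ stays away from the boundary.} There is $r=r(\Om)>0$ with
the following property. In coordinates centered at any boundary point, with
inner normal $e_N$, the set $\Om$ coincides in $B_{20r}$ with the epigraph of a
function with Lipschitz constant $\frac1{16}$.

Let $|a+re_N|\le r/2$, $\la<2r$ and $x\in\overline\Om\cap B_\la(a)$. Then
$|x|<4r$, so $(x-a)_N\ge r/4>|x-a|/8$. Consequently $a\notin\overline\Om$,
$|x^\la-a|\le16r$ and $x^\la\in\Om$. By Lemma \ref{lem-exterior}, $\lb(a)\ge2r$.

Suppose $\dist(x_0,\partial\Om)<r/8$, and center the coordinates at a boundary
point nearest to $x_0$. For $|y-\frac r2e_N|\le\frac r{16}$, the point
$a=3x_0-2y$ satisfies $|a+re_N|\le r/2$ and $|y-a|<2r$. So \eqref{mono} gives
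$u(y)\ge(2/3)^\be m$ for all these $y$, and Lemma \ref{lem-ball} bounds $m$. We
may therefore assume $B_{2\rho}(x_0)\subset\Om$, where $\rho=r/16$.

\smallskip
\emph{Step 2: spheres near $x_0$.} Fix $R>1$ and put
\[
\ell=Rm^{-1/\be},\qquad
\delta=3m(\ell/\rho)^{2\be}=3(R/\rho)^{2\be}m^{-1},\qquad U=u+\delta .
\]
For large $m$ we have $\ell<\rho$ and $\delta\le U\le2m$. Take a center $a$ with
$|a-x_0|=\ell/2$ as the origin, so that $B_\rho\subset\Om$. We use the notation
of Section 3 for the function $U$. Then $\lb>0$. We claim that $\lb\ge\ell$ if
$m$ is large, depending on $R$.

Let $\la\le\ell$, $x\in B_\la^*$ and $y=x^\la$, so that $k=|y|^2/\la^2$. If
$|y|\ge\rho$, then
\begin{equation}\label{far}
U_\la(x)\ge(\rho/\ell)^{2\be}\delta=3m>U(x).
\end{equation}
Hence at a contact pair both $x$ and $y$ lie in $\Om$. We shall prove that at
such a pair
\begin{equation}\label{goal}
LU_\la(x)\ge(U_\la(x)-\delta)^p+M|\nabla U(x)|^t+\tau .
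\end{equation}
Write $z=U(y)$. By \eqref{kel} and \eqref{sign},
\begin{align*}
LU_\la(x)&=k^{\be+2s}\big[(z-\delta)^p+M|\nabla U(y)|^t+\tau\big],\\
(U_\la(x)-\delta)^p&=k^{\be+2s}(z-k^{-\be}\delta)^p,\\
|\nabla U(x)|^t&\le k^{\be+2s}k^{-b}|\nabla U(y)|^t,
\end{align*}
and $|\nabla U(y)|\ge\be z/|y|$. So \eqref{goal} holds provided that
\[
p\,\delta(1-k^{-\be})z^{p-1}\le M(1-k^{-b})(\be z/|y|)^t .
\]
Since $b>0$, the quotient $(1-k^{-\be})/(1-k^{-b})$ is bounded for $k>1$. It
therefore suffices to show that $Q=\delta z^{p-1-t}|y|^t$ tends to zero
uniformly as $m\to\infty$.

At a contact pair $k^\be z\le U(x)\le2m$. Hence $\delta\le z\le2m$ and
$|y|^{2\be}\le\rho^{2\be}\delta/z$. Therefore
\[
Q\le\rho^t\delta^{1+\frac t{2\be}}z^{p-1-t-\frac t{2\be}}
\le C(R)\big(m^{t-p}+m^{(b-2\be)/\be}\big),
\]
where we have bounded the power of $z$ by its values at $z=\delta$ and $z=2m$.
Both exponents are negative, by \eqref{b} and $t<p$. This proves \eqref{goal}.

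Subtracting the equation at $x$ from \eqref{goal}, we get
$Lw_\la(x)\ge pm^{p-1}w_\la(x)$. If $\lb<\ell$, Lemma \ref{lem-cont} applies
with $\la_1=\ell$ and $\Sigma=\{\lb^2/\rho\le|x|\le\ell\}$. It gives
$w_\lb\equiv0$, contrary to \eqref{far}. The claim follows.

\smallskip
\emph{Step 3: conclusion.} Given $y\in B_{\ell/2}(x_0)$, choose $a$ as in Step 2
so that $x_0$ lies on the segment from $a$ to $y$. By \eqref{mono},
$U(y)\ge2^{-\be}U(x_0)$. For large $m$ this gives $u\ge2^{-\be-1}m$ in
$B_{\ell/2}(x_0)$. Lemma \ref{lem-ball} then yields
$m\le C\ell^{-\be}=CR^{-\be}m$, with $C=C(N,s)$. This is false if $R$ was fixed
large enough. Hence $m$ is bounded.
\end{proof}

We end the section with the universal estimates, in the spirit of \cite{PQS}.
For $K\equiv1$ and $M=0$, estimates of this type appear in \cite{CLWX}, where
the tails are also controlled by positivity.

\begin{theorem}\label{th-univ}
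Let $t=t_p$, $1<p\le p_S$ and $M\ge0$, with $M>0$ if $p=p_S$. There is a
constant $C$, independent of $u$ and of the open set $D\ne\R^N$, such that every
$u\ge0$ in $\R^N$ which solves the equation of \eqref{P} in $D$ satisfies
\[
u^{\frac1\al}+|\nabla u|^{\frac1{\al+1}}\le
C\big(1+\dist(\cdot,\partial D)^{-1}\big)\quad\text{in }D.
\]
\end{theorem}

\begin{proof}
Denote the left-hand side by $Q[u]$. It suffices to bound the maximum of
$(r-|x-y|)Q[u](x)$ on closed balls $\overline{B_r(y)}\subset D$ with $r\le1$.
Suppose that such maxima $S_j\to\infty$ are attained at points $x_j$. Put
$\nu_j=1/Q[u_j](x_j)\to0$ and $v_j(y)=\nu_j^\al u_j(x_j+\nu_jy)$. Then
$Q[v_j](0)=1$, and in $B_{S_j/2}$
\[
Q[v_j]\le2,\qquad 0\le L_{K_j}v_j=v_j^p+M|\nabla v_j|^t+o(1),\qquad
K_j=K(\nu_j\cdot).
\]
Test this with $\zeta_R=\zeta(\cdot/R)$, where $0\le\zeta\in C_c^\infty(B_1)$ is
not zero. We have $|L_{K_j}\zeta_R|\le CR^{-2s}$, and
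$L_{K_j}\zeta_R\le-cR^N|y|^{-N-2s}$ for $|y|>2R$. Hence
\[
\int_{|y|>2R}v_j(y)|y|^{-N-2s}dy\le CR^{-2s}\qquad\text{if }S_j>4R .
\]
So \eqref{reg} applies and the tails are uniformly small. A subsequence
converges in $C^1_{\rm loc}$ to a positive solution of $Lv=v^p+M|\nabla v|^t$ in
$\R^N$. This contradicts Corollary \ref{cor-liou}.
\end{proof}

\section{Existence and nonexistence of solutions}

The degree argument is that of \cite[Section 4]{BDGQ}. It uses the following
fixed point theorem \cite[Theorem 3.6.3]{Ch}. Let $P$ be the positive cone of an
ordered Banach space, $T:P\to P$ continuous and compact, $0<\rho<R$ and
$\phi\in P\setminus\{0\}$. Suppose that $u\ne\theta Tu$ for $\|u\|=\rho$ and
$0\le\theta\le1$, and that $u\ne Tu+\tau\phi$ for $\|u\|=R$ and $\tau\ge0$. Then
$T$ has a fixed point with $\rho<\|u\|<R$.

\begin{proof}[Proof of Theorem \ref{th-ex}]
Let $P$ be the cone of nonnegative functions in $E_{1/4}$, and write $\|\cdot\|$
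for the norm. For $v\in P$ put $F(v)=v^p+M|\nabla v|^t+h(x,v,\nabla v)$. Since
$t,t_1\le2s$,
\[
0\le F(v)\le C\omega(\|v\|)\,d^{\frac s2-2s},\qquad
\omega(r)=r^p+r^t+r^{p_1}+r^{t_1}.
\]
Let $Tv$ and $\phi$ be the solutions given by Lemma \ref{lem-lin} with
right-hand sides $F(v)$ and $1$. Then $\|Tv\|_{s/2}\le C\omega(\|v\|)$.

By \eqref{reg}, $T$ maps bounded sets to sets bounded in $E_{s/2}$ and in
$C^{1,\gamma}_{\rm loc}(\Om)$. These are relatively compact in $E_{1/4}$,
because $s/2>1/4$. Compactness and the uniqueness in Lemma \ref{lem-lin} show
that $T$ is continuous.

Since $\omega(r)=o(r)$ as $r\to0$, the first condition holds for small $\rho$. A
nonzero solution of $u=Tu+\tau\phi$ is regular and positive in $\Om$, and it
solves \eqref{Pt}. By Theorem \ref{th-bounds}, the second condition holds for
large $R$. The resulting fixed point is a positive solution of \eqref{P}.
\end{proof}

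It remains to treat the exponents excluded in Theorem \ref{th-main}. From now on
$K\equiv1$ and $h\equiv0$. The first lemma uses a barrier of the type introduced
for coercive Hamiltonians in \cite{CLP,BKLT}.

\begin{lemma}\label{lem-no1}
Let $t>2s$ and $p>1$. If \eqref{P} has a positive solution, then
\[
M\le C(N,s,p,t)\,(\operatorname{diam}\Om)^{t-2s+\al(t-1)} .
\]
\end{lemma}

\begin{proof}
Let $m=u(x_0)=\max u$. Then
$m^p=Lu(x_0)\ge cm(\operatorname{diam}\Om)^{-2s}$, so that
$m\ge c(\operatorname{diam}\Om)^{-\al}$.

As $t>2s$, we may define
$\psi(\theta)=c_*\int_0^\theta(\xi(1-\xi))^{-2s/t}d\xi$ on $[0,1]$, with $c_*$
such that $\psi(1)=\frac12$. For $r<\dist(x_0,\partial\Om)$ let
\[
\Phi(x)=m-m\psi(|x-x_0|/r)\ge m/2\qquad\text{in }\overline{B_r(x_0)} .
\]
If $r$ is close to $\dist(x_0,\partial\Om)$, then $u-\Phi$ has a negative
minimum on this ball, at some point $x$. This point is not $x_0$. Nor is it on
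the boundary sphere, since $u$ is $C^1$ there and $\psi'(1)=+\infty$.

Put $\theta=|x-x_0|/r$ and $\ell=r\theta(1-\theta)/2$. In $B_\ell(x)$ we have
$|D^2\Phi|\le Cm\ell^{-2}$, and $\Phi$ plus a constant touches $u$ from below at
$x$. Since $0\le u\le m$ everywhere, $Lu(x)\le Cm\ell^{-2s}$. On the other hand,
\[
Lu(x)\ge M|\nabla\Phi(x)|^t=M(c_*m/r)^t(2\ell/r)^{-2s}.
\]
Thus $Mm^{t-1}\le Cr^{t-2s}$. The lower bound for $m$ completes the proof.
\end{proof}

\begin{lemma}\label{lem-no2}
Let $p>p_S$ and $1<t\le t_p$. For small $M\ge0$, problem \eqref{P} has no
positive solution in $\Om=B_1$.
\end{lemma}

\begin{proof}
Let $u$ be a positive solution. The constants below do not depend on $u$ or $M$.
By Remark \ref{rem-planes}, $u$ is radial and nonincreasing. Lemma
\ref{lem-ball} then gives $u\le C|x|^{-\al}$, where $\al<\be<N$. Put
$\bar u(r)=r^{-N}\int_{B_r}u$ and $A=\bar u(1)$. Then
\[
\bar u(r)\le Cr^{-\al},\qquad A\le C,\qquad
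u\le C\bar u(r)\ \text{ outside }B_{r/4}.
\]

\emph{Step 1: gradient bounds.} For $r=|x|\le\frac78$ we have
$H(u;x,r/8)\le C\bar u(r)$, and $r^{2s}u^p\le C\bar u(r)$ in $B_{r/8}(x)$. By
Lemma \ref{lem-grad},
\begin{equation}\label{g1}
|\nabla u(x)|\le C\bar u(|x|)/|x|\qquad\text{for }0<|x|\le\tfrac78 .
\end{equation}

Since $t<2s$ and $2s>1$, we can fix $\sigma\in(\frac t{t+1},s)$. Let
$\Phi\in E_\sigma$ solve $L\Phi=d^{\sigma-2s}$ in $B_1$; it is regular and
positive there. We claim that $u\le C_1A\Phi$ outside $B_{1/4}$ if $C_1$ is
large and $M$ is small.

For large $C_1$ this holds when $\frac14\le|x|\le\frac12$. If it fails
elsewhere, then $Z=u-C_1A\Phi$ has a positive maximum over $\{|x|\ge\frac14\}$
at a point with $\frac12<|x|<1$. There $\nabla Z=0$, $u^p\le CA$ and
$LZ\ge-C\int_{B_{1/4}}u\ge-CA$. Hence
\[
C_1A\,d^{\sigma-2s}\le CA+CM(C_1A)^td^{t(\sigma-1)}.
\]
As $t(1-\sigma)<2s-\sigma$ and $A\le C$, this is impossible if we first take
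$C_1$ large and then $M$ small. This proves the claim.

For $|x|\ge\frac78$ it follows that $H(u;x,d(x)/2)\le CAd(x)^\sigma$. Lemma
\ref{lem-grad} gives
\begin{equation}\label{g2}
|\nabla u|\le CA\,d^{\sigma-1}\qquad\text{for }\tfrac78\le|x|<1 .
\end{equation}

\emph{Step 2: an integral bound.} Since $(1-\sigma)(t+1)<1$, we have
$u\in W_0^{1,t+1}(B_1)\subset H^1(\R^N)$. Let $\mathcal E$ be the bilinear form
of $L$. The condition $t\le t_p$ means $\al(t-1)+t\le2s$, so
$\bar u(r)^{t-1}r^{-t}\le Cr^{-2s}$ for $r\le1$. By \eqref{g1} and \eqref{g2},
\begin{equation}\label{hardy}
\begin{aligned}
\int_{B_1}|x||\nabla u|^{t+1}&\le C\int_{B_1}\frac{\bar u(|x|)^2}{|x|^{2s}}+CA^2\\
&\le C\int_{B_1}\frac{u^2}{|x|^{2s}}\le C\,\mathcal E(u,u).
\end{aligned}
\end{equation}
The second step is Minkowski's inequality applied to
$\bar u(|x|)=|S^{N-1}|\int_0^1u(\theta x)\theta^{N-1}d\theta$. The third is the
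fractional Hardy inequality.

\smallskip
\emph{Step 3: a Pohozaev inequality.} We use the scaling argument of \cite{RS}.
The function $F=u^p+M|\nabla u|^t$ belongs to $L^{(t+1)/t}(B_1)$. By density,
$\mathcal E(u,\varphi)=\int_{B_1}F\varphi$ for all
$\varphi\in W_0^{1,t+1}(B_1)$. Taking $\varphi=u(k\cdot)$ with $k\ge1$, the
Cauchy--Schwarz inequality gives
\[
\int_{B_1}F(x)u(kx)\,dx\le k^{-\be}\mathcal E(u,u)=k^{-\be}\int_{B_1}Fu .
\]
Differentiating at $k=1$ we get $\int_{B_1}F\,(x\cdot\nabla u+\be u)\le0$.
Therefore
\[
\Big(\be-\frac N{p+1}\Big)\int_{B_1}u^{p+1}+\be M\int_{B_1}u|\nabla u|^t
\le M\int_{B_1}|x||\nabla u|^{t+1}.
\]
Since $p>p_S$, the left-hand side is at least
$c\int_{B_1}Fu=c\,\mathcal E(u,u)$. For small $M$ this contradicts
\eqref{hardy}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-main}]
For $N\ge3$ we have $\frac{6s-N}{N+2-2s}<1$. So cases (A), (B) and (C) of
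Theorem \ref{th-ex} cover the stated range. Outside this range, either $t>2s$,
or $p>p_S$ and $t\le t_p$. In the first case Lemma \ref{lem-no1} excludes
solutions for large $M$. In the second, Lemma \ref{lem-no2} excludes solutions
in $B_1$ for small $M$.
\end{proof}

Finally, the exponent in our Liouville theorem cannot be improved.

\begin{corollary}\label{cor-sharp}
Let $N\ge2$, $\frac12<s<1$ and $p>1$. The equation $Lu=u^p+M|\nabla u|^{t_p}$
has a positive solution in $\R^N$ for some $M>0$ if and only if $p>p_S$. In that
case it has a bounded radial one for every small $M>0$.
\end{corollary}

\begin{proof}
For $p\le p_S$ use Corollary \ref{cor-liou}. Let $p>p_S$, $t=t_p$, $\Om=B_1$,
and let $M$ be as in Lemma \ref{lem-no2}. The positive solutions of \eqref{Pt}
cannot be uniformly bounded, for otherwise Lemma \ref{lem-scaled}(c) and the
proof of Theorem \ref{th-ex} would give a positive solution of \eqref{P}. By
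Remark \ref{rem-planes}, they are radial with maximum at the origin. The
rescaling used for case (B) of Theorem \ref{th-bounds}, now with $D=\R^N$ and
$M_\infty=M$, produces the required solution.
\end{proof}

\begin{remark}
We do not know whether the lower bound on $t$ in (C) is necessary when $N=2$ and
$s>\frac34$. Nor do we determine the exact set of $M$ for which solutions exist
when $p>p_S$ and $t=t_p$.
\end{remark}

\end{document}
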